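# McKay bijections that do not increase character degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the inductive McKay condition holds, for every finite simple group and every prime, through a bijection that does not increase character degrees. As a consequence, Giannelli's refinement of the McKay conjecture holds for all finite groups and all primes.

## 1. Introduction

Let $\ell$ be a prime, and let $\mathrm{Irr}_{\ell'}(G)$ be the set of irreducible characters of a finite group $G$ of degree prime to $\ell$.

Cabanes and Späth [CS17a] verified the inductive McKay condition for $\mathrm{PSL}_n(q)$ and $\mathrm{PSU}_n(q)$. They later completed the verification for all simple groups, which proved the McKay conjecture [CS26].

Giannelli [G] conjectured that a McKay bijection can always be chosen so that it does not increase degrees. The following was known.

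* The conjecture holds for $\ell$-solvable groups [R], and for symmetric and alternating groups ([G]; see also [GT, §1]).
* Hung, Martínez and Navarro [HMN] reduced it to a strengthened inductive McKay condition, and proved it for $\ell=2$.
* They verified that condition for groups of exceptional Lie type and for groups of Lie type in their defining characteristic. Sporadic groups are treated in [HMN] and [GT].
* A consequence for sums of squares of degrees was proved directly in [X].

For odd $\ell$ this leaves the classical groups in characteristic different from $\ell$, including the groups of [CS17a], and the covering groups of alternating groups. We settle these cases.

**Theorem A.** *Let $G$ be the universal covering group of a finite non-abelian simple group of order divisible by $\ell$. The inductive McKay condition holds for $G$ and $\ell$ through a bijection $\Omega$ with $\Omega(\chi)(1)\le\chi(1)$ for all $\chi\in\mathrm{Irr}_{\ell'}(G)$.*

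**Theorem B** (Giannelli's conjecture). *Let $G$ be any finite group and $P\in\mathrm{Syl}_\ell(G)$. There is a bijection $\chi\mapsto\chi^*$ from $\mathrm{Irr}_{\ell'}(G)$ to $\mathrm{Irr}_{\ell'}(N_G(P))$ with $\chi^*(1)\le\chi(1)$ for all $\chi$.*

In type A the inequality is compatible with the Isaacs–Navarro congruence proved in [CS17a].

**Theorem C.** *Suppose $G=\mathrm{SL}_n(q)$ or $\mathrm{SU}_n(q)$, $n\ge3$, is the universal covering group of a simple group. Let $\ell\ge5$ divide $|G|$ but not $q$. The bijection $\Omega$ of [CS17a], which satisfies the inductive McKay condition and $\Omega(\chi)(1)\equiv\pm\chi(1)\pmod\ell$, also satisfies $\Omega(\chi)(1)\le\chi(1)$.*

The main new tool is a degree inequality for Lusztig restriction (Proposition 3.1). The proofs use the classification of finite simple groups and build on the proof of the McKay conjecture.

## 2. Good bijections

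Let $G$ be as in Theorem A, let $P\in\mathrm{Syl}_\ell(G)$, and put $\Gamma=\mathrm{Aut}(G)_P$. Let $M$ be a $\Gamma$-stable subgroup with $N_G(P)\le M<G$.

For $\chi\in\mathrm{Irr}(G)$ and $\psi\in\mathrm{Irr}(M)$, write $\chi\sim\psi$ if $\Gamma_\chi=\Gamma_\psi$ and
$$(G\rtimes\Gamma_\chi,G,\chi)\ge_c(M\rtimes\Gamma_\chi,M,\psi).$$
This means that there are associated projective representations whose factor sets agree on $M\rtimes\Gamma_\chi$ and which take the same scalar values on the centralizer of $G$ [N, Def. 10.14].

A bijection $\Omega:\mathrm{Irr}_{\ell'}(G)\to\mathrm{Irr}_{\ell'}(M)$ is *good* if it is $\Gamma$-equivariant and $\chi\sim\Omega(\chi)$ for all $\chi$. Theorem A asserts:

> **(iG)** For some $M$ there is a good bijection with $\Omega(\chi)(1)\le\chi(1)$ for all $\chi$.

Good bijections preserve central characters, and $G$ is perfect. So (iG) passes to the central quotients of $G$.

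We use four known results.

* **(K1)** There is a good bijection for $M=N_G(P)$ [CS26, Thm. B].
* **(K2)** If $\ell$ is odd and $P$ is cyclic, this bijection can be chosen to send each block to its Brauer correspondent ([KS], together with [NS, Thm. 7.1]).
* **(K3)** Theorem A implies Theorem B [HMN, §3].
* **(K4)** (iG) holds if $\ell=2$, or if $G/Z(G)$ is of exceptional Lie type or of Lie type in characteristic $\ell$ [HMN, §§4–5].

We also use three properties of $\sim$.

* **(R1)** If $\chi\sim\psi$, $\chi'\sim\psi$ and $\chi'\sim\psi'$, then $\chi\sim\psi'$. Indeed, an associated projective representation is unique up to similarity and multiplication by a scalar function on $\Gamma_\chi$. So the three pairs can be rescaled to have a common factor set and common central scalars.
* **(R2)** If $\Gamma_\chi=\Gamma_\psi$ and $[\chi_M,\psi]=1$, then $\chi\sim\psi$. To see this, restrict a projective representation associated with $\chi$ to the $\psi$-isotypic subspace.
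* **(R3)** Suppose $G$ has index at most $2$ in a group $\tilde G$ with $\tilde G/Z(G)=\mathrm{Aut}(G)$. Then $\chi\sim\psi$ whenever the two characters have the same stabilizer and central character. This holds because both extend to their stabilizers, so [N, Thm. 10.18] applies.

**Lemma 2.1.** *Let $\Omega$ be a good bijection. Let $\sigma:\mathcal X\to\mathrm{Irr}_{\ell'}(M)$ be an equivariant injection, defined on a $\Gamma$-stable subset of $\mathrm{Irr}_{\ell'}(G)$, with $\chi\sim\sigma(\chi)$ for all $\chi\in\mathcal X$. Then $\sigma$ extends to a good bijection. The extension respects blocks if $\Omega$ and $\sigma$ do.*

*Proof.* Send $\chi\notin\mathcal X$ to the first term of $\Omega(\chi),\ \Omega\sigma^{-1}\Omega(\chi),\dots$ that is not in $\sigma(\mathcal X)$. This is an equivariant bijection between the complements of $\mathcal X$ and $\sigma(\mathcal X)$. Now apply (R1). ∎

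Taking $\mathcal X=\{1_G\}$ and $\sigma(1_G)=1_M$ gives a criterion already used in [HMN].

**Corollary 2.2.** *If $\psi(1)\le\chi(1)$ for all $\psi\in\mathrm{Irr}_{\ell'}(N_G(P))$ and all nontrivial $\chi\in\mathrm{Irr}_{\ell'}(G)$, then (iG) holds.*

From now on $\ell$ is odd. Let $\mathcal O$ be the valuation ring of a splitting $\ell$-modular system.

**Proposition 2.3.** *If $P$ is cyclic, then (iG) holds.*

*Proof.* Put $N=N_G(P)$ and $C=C_G(P)=P\times C_0$. The characters in a block $b$ of $N$ all lie over the $N$-orbit of one $\theta\in\mathrm{Irr}(C_0)$. So they have degree at most $D_b=|N:C|\theta(1)$. Since $N/C$ acts freely on the nontrivial characters of $P$, those without $P$ in their kernel have degree exactly $D_b$.

Let $\mathcal X$ consist of those $\chi\in\mathrm{Irr}_{\ell'}(G)$ with $\chi(1)<D_b$, where $b$ is the Brauer correspondent of the block of $\chi$. Let $V$ be an $\mathcal OG$-lattice affording $\chi\in\mathcal X$. It is indecomposable with vertex $P$. Its Green correspondent $U$ lies in $b$, and the other indecomposable summands of $V_N$ have smaller vertices.

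Because $\chi(1)<D_b$, the group $P$ acts trivially on the $b$-component of $V_N$. As $N/P$ is an $\ell'$-group, each indecomposable summand of this component has vertex $P$, affords an irreducible character, and is determined by that character. So the component equals $U$.

Let $\sigma(\chi)$ be the character of $U$. Then $[\chi_N,\sigma(\chi)]=1$ and $\sigma$ is equivariant. It is injective by the Green correspondence. By (R2), (K2) and Lemma 2.1, $\sigma$ extends to a good bijection that respects blocks.

The degree inequality holds on $\mathcal X$ because $\sigma(\chi)$ is a constituent of $\chi_N$. It holds outside $\mathcal X$ because there $\chi(1)\ge D_b$. ∎

## 3. Two inequalities for classical groups

Let $q$ be a power of a prime $p\ne\ell$. Let $K$ be $\mathrm{GL}_n(v)$ with $v=\pm q$ (type A, where $\mathrm{GL}_n(-q)=\mathrm{GU}_n(q)$), or a finite reductive group of type $B_n$, $C_n$ or $D_n^\epsilon$ over $\mathbb F_q$. The statements of this section are unaffected by isogenies and central tori.

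In type A, let $e$ be the order of $v$ modulo $\ell$, and put $Q=v^e$. In the other types, let $e$ be the order of $q^2$ modulo $\ell$, and choose $Q=\pm q^e$ with $Q\equiv1\pmod\ell$. In these types $Q>0$ forces $e$ to be odd. Put $X=q^e$.

Let $d$ be the order of $q$ modulo $\ell$, and let $\mathbf S$ be a Sylow $d$-torus. We recall the following from [GM, §3.5].

* $C_K(\mathbf S)=T^a\times K_0$, where $T$ is cyclic of order $|Q-1|$, and $K_0$ has the type of $K$ with $n$ replaced by $n-ae$.
* If $a\ge1$, this lies in a Levi subgroup $T\times K'$, where $K'$ has $n$ replaced by $n-e$. In type D the sign of $K'$ is $\epsilon'=\epsilon\,\mathrm{sgn}(Q)$.
* $W_K=N_K(\mathbf S)/C_K(\mathbf S)$ is $C_e\wr\mathfrak S_a$ in type A and $C_{2e}\wr\mathfrak S_a$ otherwise. The exception is type D with $n=ae$, where it has index $2$ in the latter group.

**In this section we assume $X\ge8$.**

Put $c_j=|v^j-1|$ in type A and $c_j=q^{2j}-1$ otherwise. For $x\ge e$ put $\Pi(x)=\prod_{x-e<j\le x}c_j$. Then
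$$\frac{\Pi(x)}{\Pi(x+1)}=\frac{c_{x-e+1}}{c_{x+1}}\le\begin{cases}1/X&\text{in type A with }v>0,\\ 1/5&\text{in type A with }v<0,\\ 1/X^2&\text{otherwise.}\end{cases}\tag{1}$$

For a virtual character put $\|\sum m_\xi\xi\|=\sum|m_\xi|\,\xi(1)$, where $\xi$ runs over the irreducible characters.

**Proposition 3.1.** *Every unipotent character $\gamma$ of $K$ satisfies $\|{}^*R^K_{T\times K'}\gamma\|\le\gamma(1)$.*

*Proof.* Encode the label of $\gamma$ by a set $Z$ of $m$ real numbers, called beads.

* In type A the beads are $v^x$, where $x$ runs over the first-column hook lengths of the partition.
* Otherwise they are $q^x$ for $x$ in the first row of the reduced symbol, and $-q^x$ for $x$ in the second row.

Call $x=x(z)$ the *level* of the bead $z$.

For a degenerate symbol we let $\gamma_Z$ be the sum of its two characters. This is harmless, because the two have the same degree and the same Lusztig restriction to $T\times K'$. Indeed, their difference is a combination of Deligne–Lusztig characters of tori whose cycles are all positive of even length, and $T\times K'$ contains no such torus.

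Call $z$ *movable* if $x(z)\ge e$ and $z/Q\notin Z$. Let $Z_z$ be obtained from $Z$ by replacing $z$ with $z/Q$. The hook and cohook rules of Fong–Srinivasan and Asai [GM, §4.6] state that
$${}^*R^K_{T\times K'}\gamma_Z=\sum_{z\text{ movable}}\pm\gamma_{Z_z}.$$

Suppose first that $n<2e$. Then at most one bead is movable. An element $t\in T$ of order $\ell$ has connected centralizer $T\times K'$. By [GM, Cor. 3.3.13],
$$\gamma(t)={}^*R\gamma(t)={}^*R\gamma(1).$$
Hence $\|{}^*R\gamma\|=|\gamma(t)|\le\gamma(1)$.

Now let $n\ge2e$ and $\gamma\neq1$. The degree formula [C, §13.8] reads
$$\gamma_Z(1)=C\,|K|_{p'}\prod_{\{z,z'\}\subseteq Z,\ z\ne z'}|z-z'|\Big/\prod_{z\in Z}\prod_{j=1}^{x(z)}c_j,$$
where $C$ depends only on $q$, $m$ and the type. Therefore
$$R(z):=\frac{\gamma_{Z_z}(1)}{\gamma_Z(1)}=\kappa\,\frac{\Pi(x(z))}{\Pi(n)}\prod_{z'\ne z}\phi(z'/z),\qquad \phi(w)=\frac{|w-1/Q|}{|w-1|}.$$
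Here $\kappa=1$, except in type D, where $\kappa=(q^n+\epsilon)/(q^{n-e}+\epsilon')\le\frac65X$. We must show that $\sum R(z)\le1$.

The following bounds are immediate.

* $\phi(w)\le1$ for $w\le1/3$. Also $\phi(1/2)\le5/4$, and $\phi(1/2)\le1$ if $Q>0$.
* $\phi(w)\le2/(X-1)\le2/7$ for $|w|\le1/X$.
* $\phi(q^j)\le(1+2^{-j}/8)/(1-2^{-j})$ for $j\ge1$. This bound is $17/8$ for $j=1$. Its product over all $j$ is less than $4$, and over even $j$ is less than $2$.

Note also that $q^{1-n}\le1/X$.

*Type A.* The levels are distinct and at most $n$. The product of the $\phi$'s is at most $4$ if $v>0$, and at most $2$ if $v<0$. By (1), the beads of level less than $n$ contribute at most $4/7$.

A bead of level $n$ occurs only for a hook partition. Since $\gamma\ne1$, there is then also a bead of level $1$. So the bead of level $n$ has $R(z)\le2/7$, and the total is at most $6/7$.

*Types B, C, D.* The product of the $\phi$'s is at most $5$, and each level holds at most two beads. So the beads of level at most $n-2$ contribute at most
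$$2\cdot5\cdot\tfrac65X\cdot\frac{X^{-4}}{1-X^{-2}}<\frac1{40}.$$
Let $y_1\le\dots\le y_m$ be the levels. The rank formula gives
$$n-y_m=\sum_{j<m}\bigl(y_j-\lfloor j/2\rfloor\bigr),$$
and every summand is nonnegative.

If $y_m<n$, each bead of level $n-1$ contributes at most $\frac65\cdot\frac18\cdot\frac54=\frac3{16}$, and we are done.

If $y_m=n$, then $y_j=\lfloor j/2\rfloor$ for $j<m$, and $m\ge3$ because $\gamma\ne1$. Using the bead of level $0$, each bead of level $n-1$ contributes at most $\frac3{16}\cdot\frac{17}8\cdot\frac27<\frac18$.

In types B and C there are beads of levels $0,1$, so a bead of level $n$ contributes at most $\frac54(\frac27)^2$. In type D the number $m$ is even, so there are beads of levels $0,1,1$. A bead of level $n$ then contributes at most $12X/(X-1)^3<\frac3{10}$. The total is less than $\frac1{40}+\frac14+\frac35<1$. ∎

### Subgroups of maximal rank

Now assume also that $e\ge2$. Let $H\le K$ be the group of rational points of a connected reductive subgroup of maximal rank containing $\mathbf S$.

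Choose a rational maximal torus of this subgroup containing $\mathbf S$, with the usual coordinates $\varepsilon_1,\dots,\varepsilon_n$. Join $i$ and $j$ when one of $\varepsilon_i\pm\varepsilon_j$ is a root of $H$. On each resulting class the roots of $H$ form a system of type A, B, C or D. The Frobenius map permutes the classes.

Thus, up to isogeny, $H$ is a product of *factors* $J$, one for each orbit of classes. An orbit of $f$ classes of size $m$ gives one of
$$\mathrm{GL}_m(\pm q^f),\quad B_m(q^f),\quad C_m(q^f),\quad D_m^\pm(q^f).$$
Put $n_J=fm$, so that $\sum n_J=n$. In type A every factor is $\mathrm{GL}_m(v^f)$. Factors of type B or C occur only if $K$ has type B or C.

Each of the $a$ copies of $T$ comes from an $e$-cycle on the coordinates, so it lies in a single factor. Let $a_J$ be the number of copies in $J$, and call $J$ *active* if $a_J>0$. For an active factor $f$ divides $e$, and its invariants over $\mathbb F_{q^f}$ are $e/f$ and $Q$.

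Applying Proposition 3.1 repeatedly in each factor gives
$$\|{}^*R^H_{C_H(\mathbf S)}\gamma\|\le\gamma(1)\quad\text{for every unipotent character }\gamma\text{ of }H.\tag{2}$$

Put $W_H=N_H(\mathbf S)/C_H(\mathbf S)$ and $I(H)=|H:C_H(\mathbf S)|_{p'}/|W_H|$.

**Proposition 3.2.** *$I(H)\le I(K)$.*

*Proof.* For an active factor $J$, put $\omega_J=e/f$ if $J$ has type A, and $\omega_J=2e/f$ otherwise. Put
$$\pi(J)=\frac{|J|_{p'}}{\omega_J\,|J'|_{p'}},$$
with the convention $|D_0|_{p'}=\frac12$, which accounts for the index $2$ in $W_J$. Then $I(H)=\prod_J I(J)$, and
$$I(J)=I(J')\,\frac{\pi(J)}{a_J\,|Q-1|}.$$
The same formula holds for $K$. We claim that
$$\sum_{J\text{ active}}\pi(J)\le\pi(K).\tag{3}$$
Since $\sum a_J=a$, the claim gives a factor $J$ with $\pi(J)/a_J\le\pi(K)/a$. Replacing $J$ by $J'$ and $K$ by $K'$ then proves the proposition by induction on $a$.

To prove (3), let $k$ be the number of active factors. Each satisfies $n-n_J\ge k-1$.

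*Type A.* The number $e\pi(J)$ is $f$ times the product of those terms $c_j$ of $\Pi(n_J)$ with $f\mid j$. If $f\ge2$, the omitted terms include $c_{n_J-1}\ge q^{e-1}-1\ge e\ge f$. So by (1),
$$e\pi(J)\le\Pi(n_J)\le5^{1-k}\Pi(n)=5^{1-k}e\pi(K),$$
and (3) follows.

*Types B, C, D.* Put $\sigma(J)=2e\pi(J)$ and $U=2n_J-e$, so that $U\ge e\ge f$. The order formulas, with $\prod_{j\ge1}(1-4^{-j})>\frac23$, give:

| Type of $J$ | Bounds |
|---|---|
| B, C | $\frac23fX^{U/f+1}\le\sigma(J)\le fX^{U/f+1}$ |
| D | $\frac14fX^{U/f}\le\sigma(J)\le\frac94fX^{U/f}$ |
| A | $\sigma(J)\le3fX^{(U/f+1)/2}\le3fX^{U/f}$ |

For type D this uses
$$\frac{|J|_{p'}}{|J'|_{p'}}=(q_1^m-\epsilon)(q_1^{m'}+\epsilon')\prod_{m'<j<m}(q_1^{2j}-1),$$
where $q_1=q^f$, $m'=m-e/f$, and $\epsilon,\epsilon'$ are the signs of $J,J'$. Note also that $fX^{U/f}\le fX^{1-f}X^U\le X^U$.

In all cases it follows that $\sigma(J)/\sigma(K)\le12X^{-2(n-n_J)}$. If $H$ has more than one factor, these ratios sum to at most $12k\cdot64^{-\max(1,k-1)}<1$.

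It remains to treat a single factor $H=J\ne K$.

Suppose $K$ has type B or C. Then $J$ has type A or D, or $f\ge2$. Hence $\sigma(J)\le\frac38X^{U+1}<\sigma(K)$.

Suppose $K$ has type D. Then $\sigma(J)/X^U$ is at most $3fX^{U/f-U}$ if $f\ge2$, and at most $3X^{(1-U)/2}$ if $f=1$. For $U\ge4$ both bounds are less than $\frac14$, as required. For $U\le3$ both are at most $1$, since $U=2$ forces $X=q^2\ge9$. In that case $n=e$, and
$$\sigma(K)=2|Q-1|\prod_{0<j<e}(q^{2j}-1)>X^U.\qquad∎$$

## 4. Classical groups

In this section $G=\mathbf G^F$ is a simply connected classical group over $\mathbb F_q$ with $\ell\nmid q$. We assume that $G$ is the universal covering group of a simple group. Let $\mathbf S$ be a Sylow $d$-torus of $\mathbf G$, and put $M=N_G(\mathbf S)$ and $W=M/C_G(\mathbf S)$.

By [M, Thm. 5.14] we may assume $N_G(P)\le M$. The exception is $\ell=3$ and $G=\mathrm{SL}_3(v)$ with $v\equiv4,7\pmod9$, where $N_G(P)/P$ is quaternion of order $8$.

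**Proposition 4.1.** *(iG) holds in each of the following cases:*

1. *$\ell=3$;*
2. *$(q,\ell)=(2,5)$ and $G$ has type B, C or D;*
3. *$G=\mathrm{Sp}_4(q)$ or $\mathrm{Spin}_8^+(q)$.*

*Proof.* By Proposition 2.3 we may assume that $P$ is not cyclic. We apply Corollary 2.2. By [TZ], the least nontrivial degree $\delta$ of $G$ satisfies:

* $\delta\ge(q^n-q)/(q+1)$ for $\mathrm{SL}_n(\pm q)$ with $n\ge3$;
* $\delta\ge(q^n-1)/2$ in types $B_n,C_n,D_n^\pm$;
* $\delta\ge2^{2n-3}$ in these types when $q=2$ (our hypothesis on $G$ then forces $n\ge4$ and excludes $\Omega_8^+(2)$);
* $\delta>192$ for $\mathrm{Spin}_8^+(q)$ with $q\ge3$.

Let $\psi\in\mathrm{Irr}_{\ell'}(N_G(P))$. For the exceptional groups $\mathrm{SL}_3(v)$ we have $q\ge5$, so $\psi(1)\le8<\delta$.

In the other cases, suppose $C_G(\mathbf S)$ has a characteristic abelian subgroup of index $i$. Itô's theorem gives $\psi(1)\le i\,|N_W(P_W)|_{\ell'}$, where $P_W\in\mathrm{Syl}_\ell(W)$.

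For $W=C_w\wr\mathfrak S_a$ with $\ell\nmid w$, and $a=\sum a_j\ell^j$ in base $\ell$, the number $|N_W(P_W)|_{\ell'}$ equals
$$\nu_\ell(w,a)=\prod_j\bigl(w(\ell-1)^j\bigr)^{a_j}a_j!.$$
It is no larger for a subgroup of index $2$. Comparing digit by digit gives
$$\nu_3(1,a)\le2^{a/2},\qquad\nu_3(2,a)\le2^{a+1},\qquad\nu_5(4,a)\le16^a/8\quad(a\ge2).$$

In case 1, $C_G(\mathbf S)$ is abelian. In types B, C, D we get $\psi(1)\le2^{n+1}\le\delta$. In type A we get $\psi(1)\le2$ for $n=3$, and $\psi(1)\le2^{\lfloor n/2\rfloor+1}\le\delta$ for $n\ge4$. (The groups with $n=4$ and $q=2$ are excluded by hypothesis.)

In case 2, $C_G(\mathbf S)=C_5^a\times K_0$ with $a\ge2$ and $r=n-2a\le2$. The group $K_0$ is abelian or isomorphic to $\mathfrak S_3^{\,r}$. So $\psi(1)\le2^r16^a/8\le2^{2n-3}$.

In case 3, $C_G(\mathbf S)$ is abelian, and $|W|\le8$ or $|W|\le192$ respectively. For $\mathrm{Sp}_4(q)$ we have $q\ge4$, because $P$ is not cyclic. So $|W|\le\delta$. ∎

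In the remaining cases we use the bijection constructed in the proof of the McKay conjecture. We recall its form, which goes back to Malle [M].

Let $\tilde G$ come from a regular embedding of $\mathbf G$, and put $\tilde M=N_{\tilde G}(\mathbf S)$. Let $K$ be dual to $\tilde G$, with Sylow $d$-torus $\mathbf S^*$, and put $L=C_K(\mathbf S^*)$. A *parameter* $(s,\lambda,\eta)$ consists of:

* a semisimple element $s\in L$, with (connected) centralizer $H=C_K(s)$;
* a unipotent character $\lambda$ of $L_H=C_H(\mathbf S^*)$;
* a character $\eta\in\mathrm{Irr}((W_H)_\lambda)$.

By [BMM, Thm. 3.2], $\eta$ labels a unipotent character $\gamma$ of $H$ that occurs in $R_{L_H}^H\lambda$ with multiplicity $\pm\eta(1)$. The construction of [CS17a, §6] attaches to a parameter characters $\tilde\chi$ of $\tilde G$ and $\tilde\psi$ of $\tilde M$, of degrees
$$\tilde\chi(1)=|K:H|_{p'}\,\gamma(1),\qquad\tilde\psi(1)=\frac{|W_K|}{|(W_H)_\lambda|}\,|L:L_H|_{p'}\,\lambda(1)\eta(1).\tag{4}$$

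> **(K5)** Suppose $P$ is not cyclic and none of the cases of Proposition 4.1 holds. Then $M$ is $\Gamma$-stable, and there is a good bijection $\Omega:\mathrm{Irr}_{\ell'}(G)\to\mathrm{Irr}_{\ell'}(M)$ with the following properties. The characters $\chi$ and $\Omega(\chi)$ extend to their stabilizers in $\tilde G$ and $\tilde M$. They lie under characters $\tilde\chi$ and $\tilde\psi$ attached to one and the same parameter.

This is the bijection obtained by applying Späth's criterion [S, Thm. 2.12] to the map $\tilde\chi\mapsto\tilde\psi$. The hypotheses of the criterion are verified in [CS17a] for type A, in [CS13, CS17b] for type C, in [CS19] for type B, and in [MS, CS26] for type D. In the situation of Theorem C, [CS17a] proves (K5) without any assumption on $P$.

**Theorem 4.2.** *Let $\ell\ge5$, and assume $(q,\ell)\ne(2,5)$ unless $G$ has type A. Any bijection with the properties in (K5) satisfies $\Omega(\chi)(1)\le\chi(1)$.*

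*Proof.* The group $\tilde G/G\cong\tilde M/M$ is abelian. Extendibility and equivariance therefore give
$$\tilde\chi(1)/\chi(1)=|\tilde G:\tilde G_\chi|=|\tilde M:\tilde M_{\Omega(\chi)}|=\tilde\psi(1)/\Omega(\chi)(1).$$
So it suffices to show that $\tilde\psi(1)\le\tilde\chi(1)$.

Suppose $e\ge2$. The hypotheses exclude $X=4$, so $X\ge8$. Every $W_H$-conjugate of $\lambda$ occurs in ${}^*R_{L_H}^H\gamma$ with multiplicity $\pm\eta(1)$. By (4), (2) and Proposition 3.2,
$$\frac{\tilde\psi(1)}{\tilde\chi(1)}=\frac{I(H)}{I(K)}\cdot\frac{|W_H:(W_H)_\lambda|\,\lambda(1)\eta(1)}{\gamma(1)}\le\frac{I(H)}{I(K)}\cdot\frac{\|{}^*R^H_{L_H}\gamma\|}{\gamma(1)}\le1.$$

Suppose $e=1$. Then $q\equiv\zeta\pmod\ell$ with $\zeta=\pm1$, so $q\ge4$. Also $L$ is a torus and $\lambda=1$. Let $D(x)$ be the degree polynomial of $\tilde\chi$. All its roots are $0$ or roots of unity, and $D(q)=\tilde\chi(1)$. By [BMM, §5],
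$$|D(\zeta)|=|W_K:W_H|\,\eta(1)=\tilde\psi(1).$$
Each root $\omega$ satisfies $|q-\omega|\ge3>|\zeta-\omega|$. Hence $D(q)\ge|D(\zeta)|$. ∎

Propositions 2.3 and 4.1 and Theorem 4.2 prove (iG) for all groups of this section. Theorem C follows from Theorem 4.2, since the congruence is proved for the same bijection in [CS17a, §7].

## 5. Covering groups of alternating groups

**Theorem 5.1.** *(iG) holds for $G=2.\mathfrak A_n$, $n\ge8$.*

Let $\tilde G=2.\mathfrak S_n$ and $\tilde N=N_{\tilde G}(P)$. We construct a bijection $\mathrm{Irr}_{\ell'}(\tilde G)\to\mathrm{Irr}_{\ell'}(\tilde N)$ that preserves central characters, commutes with multiplication by $\mathrm{sgn}$, and does not increase degrees. Passing to constituents on $G$ and $N_G(P)$ and applying (R3) then proves the theorem.

### Two estimates

For a skew diagram $D$, let $f^D$ be its number of standard tableaux. A *line* is a row or a column.

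**Lemma 5.2.** *Let $D$ have $N$ cells.*

1. *If $N\ne4$ and $D$ is not a single line, then $f^D\ge N-1$.*
2. *Let $N\ge10$ and $L\ge5$, and suppose every line of $D$ has at most $N-L$ cells. Then either $f^D\ge2^{\lfloor N/2\rfloor}$, or $L\le N/2$ and $f^D\ge(N/L)^L$.*

*Proof.* Let $\nu$ be the partition formed by the row lengths of $D$. The Littlewood–Richardson rule gives $f^D\ge f^\nu$.

(1) If $\nu\ne(N),(1^N)$, then $f^\nu\ge N-1$. If $\nu=(1^N)$, then $D$ is disconnected, so $f^D\ge N$.

(2) Let $\rho$ be the length of a longest line, which we may assume is a row.

Suppose $\rho\ge N/2$, and put $j=N-\rho\in[L,N/2]$. Writing the second row of a standard tableau of shape $(\rho,j)$ into the lower rows of $\nu$, in order, shows that $f^\nu\ge f^{(\rho,j)}$. Since $j\ge5$,
$$f^{(\rho,j)}\ge\frac1{j+1}\binom Nj\ge\Bigl(\frac N{2j}\Bigr)^j\frac1{j+1}\binom{2j}j\ge\Bigl(\frac Nj\Bigr)^j.$$
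The claim follows because $j\log(N/j)$ is concave in $j$.

Suppose $\rho<N/2$. Order the cells componentwise, and let $h$ be the largest size of a chain. Grouping cells by height gives $h$ antichains $A_i$, so $f^D\ge\prod|A_i|!\ge2^{N-h}$.

A longest chain spans an $i\times j$ rectangle inside $D$, say with $i\le j$, and $h=i+j-1$. If $i\le2$, then $h\le\rho+1$. If $i\ge3$, then $h\le N/3+2$. In both cases $h\le\lceil N/2\rceil$. ∎

Let $b_a$ be the largest character degree of $\mathfrak S_a$, so that $b_a\le\sqrt{a!}$.

**Lemma 5.3.** *Let $e\ge5$ be odd and $1\le a<e$.*

1. *If $e\ge7$, then $a!\,(e-1)^{2a}\le2^{ae-1}$.*
2. *$b_a(e-1)^a\le2^{\lfloor ae/2\rfloor}$.*
3. *If $a\ge2$, then $a(e-1)^a\le a^e$. If $a\ge4$, then $b_a(e-1)^a\le(a/2)^{2e}$.*

*Proof.* (1) We have $2^e/(e-1)^2\ge e/2$ and $2\cdot a!\le(e/2)^a$. The latter is checked directly for $a\le4$. For $a\ge5$ it follows from $2\cdot a!\le((a+1)/2)^a$.

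(2) For $e\ge7$ use (1). For $e=5$ use $(b_1,\dots,b_4)=(1,1,2,3)$.

(3) The first claim says $a^{1/a}\ge(e-1)^{1/(e-1)}$, which holds because $2\le a\le e-1$ and $e-1\ge4$. For $a\ge4$ it gives $(a/2)^{2e}\ge(e-1)^a\,a(a/4)^{a+1}$. Finally, $a(a/4)^{a+1}$ equals $4>b_4$ for $a=4$, and exceeds $\sqrt{a!}$ for $a\ge5$ by induction. ∎

### Non-spin characters

Let $N_n$ be a Sylow normalizer in $\mathfrak S_n$. We prove a sign-equivariant form of Giannelli's theorem.

**Proposition 5.4.** *For every $n$ there is a bijection $\Omega_n:\mathrm{Irr}_{\ell'}(\mathfrak S_n)\to\mathrm{Irr}_{\ell'}(N_n)$ that commutes with $\mathrm{sgn}$ and does not increase degrees.*

*Proof.* We use induction on $n$, taking the identity for $n<\ell$. Otherwise write $n=ae+r$ with $e=\ell^k>1$, $1\le a<\ell$ and $0\le r<e$.

*Local characters.* By [O], $N_n=(Y\wr\mathfrak S_a)\times N_r$, where $Y=N_e$. The quotient of $Y$ by the derived group of its Sylow subgroup is $(C_\ell\rtimes C_{\ell-1})^k$. The sign character is nontrivial on each of these $k$ factors.

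So $Y$ has $e$ characters of $\ell'$-degree. One has degree $c=(\ell-1)^k\le e-1$, and it is the only one fixed by $\mathrm{sgn}$. The others have degree at most $c/(\ell-1)$. Number them $\theta_0=1,\dots,\theta_{e-1}$ so that $\theta_j\,\mathrm{sgn}=\theta_{e-1-j}$.

The $\ell'$-degree characters $\varphi_\mu$ of $Y\wr\mathfrak S_a$ are indexed by the $e$-multipartitions $\mu$ of $a$. We have $\varphi_\mu\,\mathrm{sgn}=\varphi_{\mu^*}$, where $\mu^*_j=(\mu_{e-1-j})'$. With $j_0=(e-1)/2$,
$$\varphi_\mu(1)=a!\prod_j\frac{\theta_j(1)^{|\mu_j|}f^{\mu_j}}{|\mu_j|!}\le f^{\mu_{j_0}}c^a\le b_a(e-1)^a,\tag{5}$$
because $a!/|\mu_{j_0}|!\le(\ell-1)^{a-|\mu_{j_0}|}$.

*Global characters.* By [Mac], $\chi^\lambda$ has $\ell'$-degree exactly when the $e$-core $\kappa$ of $\lambda$ has size $r$ and $\chi^\kappa$ has $\ell'$-degree.

Number the abacus runners $0,\dots,e-1$ in decreasing order of their last bead for $\kappa$, and let $\mu$ be the resulting $e$-quotient of $\lambda$. Then $\lambda'$ corresponds to $(\kappa',\mu^*)$.

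Define $t=t(\mu)$ by letting $a-t$ be the greatest length of a line in a component of $\mu$. In passing from $\kappa$ to $\lambda$, no bead moves by more than $(a-t)e$. The same holds after conjugation. So every line of $\lambda/\kappa$ has at most $(a-t)e$ cells.

*The bijection.* For $a=1$ let $\tau$ be the identity. For $a\ge2$ and $0<j<e-1$, define two multipartitions:

* $\alpha_j$ has $(a)$ in position $j$;
* $\beta_j$ has $(a-1)$ in position $0$ and $(1)$ in position $j$.

Let $\tau$ exchange $\alpha_j$ with $\beta_j$, exchange $\alpha_j^*$ with $\beta_j^*$, and fix everything else. These exchanges are disjoint, and $\tau$ commutes with $*$. Define
$$\Omega_n(\chi^\lambda)=\varphi_{\tau\mu}\times\Omega_r(\chi^\kappa).$$
This is a sign-equivariant bijection. Since $f^\lambda\ge f^\kappa f^{\lambda/\kappa}$, it suffices to prove $\varphi_{\tau\mu}(1)\le f^{\lambda/\kappa}$.

If $\lambda/\kappa$ is a single line, it lies in the first row or first column, because $ae>|\kappa|$. Then $\varphi_{\tau\mu}$ is $1$ or $\mathrm{sgn}$.

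Otherwise $f^{\lambda/\kappa}\ge ae-1$ by Lemma 5.2(1). This settles $t=0$, where $\varphi_{\tau\mu}(1)\le ac$. It also settles $(e,a)=(3,2)$, where (5) gives the bound $4$.

There remain $e\ge5$, $a\ge2$ and $t\ge1$.

* If $t=1$, then $t(\tau\mu)\le1$, so (5) gives $\varphi_{\tau\mu}(1)\le\min(a,b_a)(e-1)^a$. Apply Lemma 5.2(2) with $L=e$, and Lemma 5.3.
* If $t\ge2$, apply (5), Lemma 5.2(2) with $L=2e$, and Lemma 5.3. ∎

### Spin characters

Let $z$ generate $Z(\tilde G)$, and use a tilde for preimages in $\tilde G$. A character is *spin* if $z$ acts as $-1$.

For an irreducible spin character $\xi$ of a subgroup $\tilde H$, put
$$w(\xi)=\begin{cases}\xi(1)^2&\text{if }\xi\,\mathrm{sgn}=\xi\quad(\text{"self-associate"}),\\ 2\xi(1)^2&\text{otherwise.}\end{cases}$$
This is the dimension of the graded-simple ideal of $\mathbb C\tilde H/(z+1)$ belonging to the class $\{\xi,\xi\,\mathrm{sgn}\}$. It is a square exactly when $\xi$ is self-associate.

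If $H_1$ and $H_2$ have disjoint supports, the algebra for $\tilde H_1\tilde H_2$ is the graded tensor product of the two algebras. So classes for the product correspond to pairs of classes, and $w$ is multiplicative.

Write $n=m+r$ with $\ell\mid m$ and $0\le r<\ell$. Then $m\ge5$ and $\tilde N=\tilde N_m\tilde{\mathfrak S}_r$.

**Lemma 5.5.**

1. *Every irreducible spin character $\alpha$ of $\tilde{\mathfrak S}_m$ has $w(\alpha)\ge2^{m-1}$. If $m\ge7$, then $w(\alpha)=2^{m-1}$ or $w(\alpha)\ge2^m$.*
2. *Let $\varphi\in\mathrm{Irr}_{\ell'}(\tilde N_m)$ be spin. Either $w(\varphi)\le2^{m-1}$, or all of the following hold: $m\in\{15,20\}$, $w(\varphi)\le2^m$, and $w(\varphi)/2^{m-1}$ is not a rational square.*

*Proof.* (1) By Schur's formula [HH], $w(\alpha)=2^{m-l}g^2$. Here $l$ is the length of the strict partition labelling $\alpha$, and $g$ is its number of shifted standard tableaux.

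If $l=1$, then $g=1$. If $l=2$, then $g\ge2$. If $l\ge3$, then $g\ge2^{l-2}$: in the row-by-row tableau, the last entry of row $i$ and the first entry of row $i+1$ can be exchanged independently for $i\le l-2$. If $l=3$ and $m\ge7$, the partition contains $(4,2,1)$, so $g\ge7$. These bounds give (1).

(2) The group $N_m$ is a product of groups $N_e\wr\mathfrak S_a$, one for each nonzero term $ae$, $e=\ell^k$, of the $\ell$-adic expansion of $m$. We bound $w$ on each.

If $k\ge2$, then $w\le(e(\ell-1)^k)^a\,a!\le2^{ae-2}$.

If $k=1$, the character lies over a character $\theta$ of $C_\ell^a$ with, say, $j$ nontrivial components. The orbit of $\theta$ has size $o=\binom aj(\ell-1)^j\le(\ell-1)^a$. Summing the squares of the spin degrees over $\theta$ gives
$$w\le o\,(\ell-1)^a\,a!\le(\ell-1)^{2a}\,a!.\tag{6}$$
This is at most $2^{a\ell-1}$ for $\ell\ge7$, by Lemma 5.3(1). The same bound holds for $\ell=3$, and for $\ell=5$ with $a\le2$. For $\ell=5$ and $a=3,4$, (6) is at most $3\cdot2^{5a-1}$.

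Multiplying gives $w(\varphi)\le2^{m-1}$, unless $\ell=5$ and $m\in\{15,20\}$. In these two cases $\varphi(1)$ divides $4^a\,a!$.

Let $m=15$. Then $w(\varphi)\le3\cdot2^{13}$ and $\varphi(1)\mid384$. If $\varphi$ is self-associate, this forces $\varphi(1)\le128$, so $w(\varphi)\le2^{14}$. Otherwise the second alternative holds.

Let $m=20$. Then $w(\varphi)\le3\cdot2^{19}$ and $\varphi(1)\mid6144$. If $\varphi$ is self-associate, then $\varphi(1)\le1024$, and the second alternative holds. Otherwise either $\varphi(1)\le512$, as required, or $\varphi(1)=768$.

In the last case (6) forces $j\ge3$ and $o=256$. So the Clifford correspondent of $\varphi$ has degree $3$. Choose $\theta$ with equal nontrivial components. Its stabilizer contains two odd permutations with disjoint supports: two block transpositions if $j=4$, and a block transposition and a $4$-cycle if $j=3$. Their lifts anticommute, so all spin degrees of the stabilizer are even. This is a contradiction. ∎

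*Completion of the proof of Theorem 5.1.* Let $\beta$ be a class of spin characters of the normal $\ell'$-subgroup $\tilde{\mathfrak S}_r$ of $\tilde N$. Let $e_\beta\in\mathcal O\tilde{\mathfrak S}_r$ be its idempotent. It is supported on even elements centralizing $P$, and it is central in $\mathcal O\tilde N$.

Let $E_\beta$ be the sum of the block idempotents of $G$ that are Brauer correspondents of the blocks of $N_G(P)$ in $e_\beta$. Since $\ell$ is odd, $E_\beta$ is also the corresponding sum for $\tilde G$ and $\tilde N$. Let $\mathcal G_\beta$ and $\mathcal N_\beta$ be the sets of $\ell'$-degree characters of $\tilde G$ and $\tilde N$ belonging to $E_\beta$ and $e_\beta$. As $\beta$ varies, they partition the spin characters of $\ell'$-degree.

Suppose one of these sets has $s$ self-associate characters and $t$ associate pairs. It then has $s+2t$ elements, and $2s+t$ constituents on the subgroup of index $2$. The Alperin–McKay equality holds for all blocks of $\tilde G$ and of $G$ by Michler and Olsson [MO]. So $s$ and $t$ are the same for $\mathcal G_\beta$ and $\mathcal N_\beta$.

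Choose any sign-equivariant bijection $\chi\mapsto\psi$ from $\mathcal G_\beta$ to $\mathcal N_\beta$. We show that $w(\chi)\ge w(\psi)$, which is equivalent to $\chi(1)\ge\psi(1)$.

Modulo the maximal ideal of $\mathcal O$, the element $E_\beta-e_\beta$ is a combination of sums of nontrivial $P$-conjugacy orbits. Hence $\chi(e_\beta)\equiv\chi(1)\not\equiv0$. So the restriction of $\chi$ to $\tilde{\mathfrak S}_m\tilde{\mathfrak S}_r$ has a constituent $\xi$ over $\beta$. For suitable $\alpha$ and $\varphi$ as in Lemma 5.5,
$$w(\xi)=w(\alpha)w(\beta),\qquad w(\psi)=w(\varphi)w(\beta).$$

We always have $w(\chi)\ge w(\xi)$. If exactly one of $\chi$ and $\xi$ is self-associate, then $w(\chi)\ge2w(\xi)$.

By Lemma 5.5 we are done unless $w(\alpha)=2^{m-1}<w(\varphi)\le2^m$. In that case $w(\psi)/w(\xi)$ is not a rational square. So exactly one of $\chi$ and $\xi$ is self-associate, and
$$w(\chi)\ge2^mw(\beta)\ge w(\psi).$$
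Together with Proposition 5.4, this gives the required bijection. ∎

## 6. The remaining groups

Let $\mathcal L$ consist of the sporadic groups, ${}^2F_4(2)'$, $\mathfrak A_5$, $\mathfrak A_6$, $\mathfrak A_7$, and
$$\mathrm{PSL}_3(4),\quad\mathrm{PSU}_4(3),\quad\mathrm{PSU}_6(2),\quad\mathrm{Sp}_6(2),\quad\Omega_7(3),\quad\Omega_8^+(2).$$
For the last six groups we assume that $\ell$ is not the defining characteristic. We include the sporadic groups so that all their covering groups are dealt with explicitly.

**Proposition 6.1.** *(iG) holds if $S=G/Z(G)$ belongs to $\mathcal L$.*

*Proof.* By Proposition 2.3 we may assume that a Sylow subgroup $\bar P$ of $S$ is not cyclic. Put $\beta=|N_S(\bar P):\bar P|$, and let $\delta$ be the least nontrivial $\ell'$-degree of $G$. Every $\psi\in\mathrm{Irr}_{\ell'}(N_G(P))$ has $P'$ in its kernel, so
$$\psi(1)\mid\beta,\qquad\psi(1)^2\le\beta\,|\bar P:\bar P'|.\tag{7}$$

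Corollary 2.2 applies if $\beta\le\delta$. By the character degrees and Sylow normalizers in [ATLAS] and [W], the other cases are as follows.

| Case | $(S,\ell;\ \beta,\delta)$ |
|---|---|
| (a) | $(M_{11},3;16,10)$, $(HS,3;32,22)$, $({}^2F_4(2)',5;48,26)$, $(Ru,5;32,28)$, $(Fi_{22},5;96,78)$, $(Fi_{24}',5;1152,783)$ |
| (b) | $(J_2,5;12,6)$, $(Suz,5;24,12)$, $(\Omega_8^+(2),5;16,8)$, $(Co_1,7;72,24)$ |
| (c) | $(Co_2,3;32,23)$, $(Co_3,3;32,23)$, $(Co_2,5;96,23)$, $(Co_3,5;48,23)$, $(McL,5;24,22)$ |

In case (a), $|\bar P:\bar P'|=\ell^2$. So (7) bounds $\psi(1)$ by $8,16,24,16,48,144$ respectively, and Corollary 2.2 applies.

In case (b), $\bar P\cong P\cong C_\ell^2$. Every nontrivial character of $\bar P$ has a stabilizer of prime order $\beta/\delta$ in $N_S(\bar P)/\bar P$. So $\psi(1)=\delta$ if $P\not\le\ker\psi$, and $\psi(1)\le\sqrt\beta$ otherwise. Again Corollary 2.2 applies.

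In case (c), $G$ has exactly one nontrivial irreducible character $\chi$ of degree less than $\beta$, and it is trivial on $Z(G)$. The group $N_S(\bar P)$ has a nontrivial $\Gamma$-invariant linear character $\psi$. For $Co_2$ and $Co_3$ this holds because $\mathrm{Out}(S)=1$ and the normalizer is solvable. For $McL$, take the unique linear character of order $2$ of $5^{1+2}{:}3{:}8$.

By (R3), $\chi\sim\psi$. Now apply (K1) and Lemma 2.1 to the map $1\mapsto1$, $\chi\mapsto\psi$. ∎

**Proof of Theorems A and B.** By (K4), we may assume that $\ell$ is odd and that $S=G/Z(G)$ is neither of exceptional Lie type nor of Lie type in characteristic $\ell$. Proposition 6.1 and Theorem 5.1 cover $\mathcal L$ and all alternating groups.

We regard $\mathrm{PSL}_3(2)$ as $\mathrm{PSL}_2(7)$, and $\mathrm{PSU}_4(2)$ as $\mathrm{PSp}_4(3)$. Every remaining $S$ is then a classical group whose universal covering group is the simply connected finite group of Lie type. Section 4 applies to it. This proves Theorem A, and Theorem B follows by (K3). ∎

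## References

[ATLAS] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, *Atlas of Finite Groups*, Oxford, 1985.

[BMM] M. Broué, G. Malle, J. Michel, Generic blocks of finite reductive groups, *Astérisque* 212 (1993).

[C] R. W. Carter, *Finite Groups of Lie Type*, Wiley, 1985.

[CS13] M. Cabanes, B. Späth, Equivariance and extendibility in finite reductive groups with connected center, *Math. Z.* 275 (2013).

[CS17a] M. Cabanes, B. Späth, Equivariant character correspondences and inductive McKay condition for type A, *J. reine angew. Math.* 728 (2017); arXiv:1305.6407.

[CS17b] M. Cabanes, B. Späth, Inductive McKay condition for finite simple groups of type C, *Represent. Theory* 21 (2017).

[CS19] M. Cabanes, B. Späth, Descent equalities and the inductive McKay condition for types B and E, *Adv. Math.* 356 (2019).

[CS26] M. Cabanes, B. Späth, The McKay conjecture on character degrees, *Ann. of Math.* 203 (2026), 933–1032.

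[G] E. Giannelli, McKay bijections and character degrees, *Adv. Math.* 498 (2026), 111029.

[GM] M. Geck, G. Malle, *The Character Theory of Finite Groups of Lie Type*, Cambridge, 2020.

[GT] I. Gómez Taberner, On the inductive Giannelli–McKay condition for sporadic groups, arXiv:2609.27042.

[HH] P. N. Hoffman, J. F. Humphreys, *Projective Representations of the Symmetric Groups*, Oxford, 1992.

[HMN] N. N. Hung, J. M. Martínez, G. Navarro, Sum of the squares of the $p'$-character degrees, *Pacific J. Math.* 342 (2026), 351–380.

[KS] S. Koshitani, B. Späth, The inductive Alperin–McKay and blockwise Alperin weight conditions for blocks with cyclic defect groups and odd primes, *J. Group Theory* 19 (2016).

[M] G. Malle, Height 0 characters of finite groups of Lie type, *Represent. Theory* 11 (2007).

[Mac] I. G. Macdonald, On the degrees of the irreducible representations of symmetric groups, *Bull. London Math. Soc.* 3 (1971).

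[MO] G. O. Michler, J. B. Olsson, The Alperin–McKay conjecture holds in the covering groups of symmetric and alternating groups, $p\ne2$, *J. reine angew. Math.* 405 (1990).

[MS] G. Malle, B. Späth, Characters of odd degree, *Ann. of Math.* 184 (2016).

[N] G. Navarro, *Character Theory and the McKay Conjecture*, Cambridge, 2018.

[NS] G. Navarro, B. Späth, On Brauer's height zero conjecture, *J. Eur. Math. Soc.* 16 (2014).

[O] J. B. Olsson, McKay numbers and heights of characters, *Math. Scand.* 38 (1976).

[R] N. Rizo, Divisibility of degrees in McKay correspondences, *Arch. Math.* 112 (2019).

[S] B. Späth, Inductive McKay condition in defining characteristic, *Bull. London Math. Soc.* 44 (2012).

[TZ] P. H. Tiep, A. E. Zalesskii, Minimal characters of the finite classical groups, *Comm. Algebra* 24 (1996).

[W] R. A. Wilson, The McKay conjecture is true for the sporadic simple groups, *J. Algebra* 207 (1998).

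[X] On a conjecture of Hung, Martínez and Navarro, arXiv:2608.15434.
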